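# Computing with Leaky Components at Linear Overhead and Constant Leakage Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many gates are needed to compute on a secret when every part of the computation leaks. Two kinds of leakage are treated: parities of wires, and arbitrary functions applied separately to the views of two processors. We show that a reactive Boolean circuit with $S$ gates can be implemented with $O(\lambda(S+\lambda))$ gates, divided into regions of $O(\lambda)$ gates, so that an adaptive adversary may take $\lambda$ bits from *every* region. The total leakage is thus a constant fraction of the total work. Security is unconditional, with error $O((S+\lambda)2^{-\lambda})$. The parity result needs no trusted hardware after the initial encoding. The two-processor result needs only an input-independent source of six-bit multiplication triples. The construction transposes the ENCODED technique of Yang, Grover and Kar, so that its embedded decoders become embedded refreshers. A converse shows that overhead proportional to $\lambda$ is necessary in both models.

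## I. Introduction

A device reveals more than its output, through its power consumption, its radiation, or malware running on it. Ishai, Sahai and Wagner [2] showed that any circuit can be protected against the probing of $t$ wires with $O(t^2)$ gates per original gate. Physical measurements, however, combine many wires. This led to models in which the adversary chooses a function of part of the computation, restricted only in its output length [3].

Two quantities measure the cost of protection. The *overhead* is the number of gates spent per original gate. The *leakage rate* is the number of leaked bits tolerated per gate executed. To our knowledge, no known compiler for such leakage has both a constant rate and overhead linear in the leakage bound, even with leak-free components of constant size. Can the two be obtained together?

We show that they can, for parity leakage and for arbitrary leakage from two processors. Section II defines both models.

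Our starting point comes from computing with noisy gates. The ENCODED technique [1] multiplies the matrix of a linear transformation, offline, by the generator matrix of an LDPC code. All partial results are then codewords, and one round of decoding after each stage keeps errors from accumulating. In Section III we transpose this scheme to obtain "ENCORE" (**En**coded **Co**mputation with **Re**freshers), in which it is the adversary's knowledge that is kept from accumulating.

In Section IV we use ENCORE to make multiplication triples, and hence to protect general circuits against probes in every region. We then pass from probes to arbitrary leakage. Over $\mathbb F_3$, we prove that every parity of wires is either equivalent to a few probes per region or has exponentially small bias. An inclusion–exclusion argument over regions turns this into security against leakage whose total length grows with the computation. Section V gives the converse.

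### A. Related Work

For wire probes, Ajtai [4] tolerated a constant probability of random leakage. Andrychowicz, Dziembowski and Faust [5] obtained worst-case rate $\Theta(1/\log n)$ for security parameter $n$, and constant rate for affine circuits. Refreshing along an expander is taken from these works. Lemma 2 below is a form of strong non-interference [6]. A duality between probes and faults was noted in [7].

For arbitrary local leakage, Dziembowski and Faust [8] use a leak-free component whose size grows with the leakage bound, and their multiplication has quadratic cost. Goldwasser and Rothblum [9] remove secure hardware at polynomial cost. Recent compilers are based on matrix refreshing [10], [11], and [11] reports a constant per-operation rate in its model. We are not aware of linear overhead in this line of work. Since our Theorem 1 uses a triple source, it does not subsume results that use no secure hardware.

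The closest work is on bounded-communication leakage. Goyal et al. [12] reduce it to parity leakage by XOR-sharing all wires, a reduction that we also use; see also [13]. Ishai and Song reduce parity leakage to probing [14] and treat continual leakage [15]. In these papers the leakage budget covers a whole execution or a whole clock cycle. Here it is renewed every $O(\lambda)$ gates. A direct Fourier estimate loses a factor exponential in the total leakage, so we need the local estimate of Section IV-E.

We also borrow Beaver's triples [16], packed and algebraic-geometric secret sharing [17], [18], and the observation that sharing in odd characteristic resists one-bit leakage [19].

## II. System Model and Problem Formulation

### A. Circuit Model

**Definition 1 (Reactive circuit).** A reactive circuit is an acyclic Boolean circuit of fan-in at most two whose gates are divided into rounds. Its initial wires carry a secret state $s$. Round $j$ takes a public input $u_j$, may read wires of earlier rounds, and gives a public output $o_j$. The size $S$ counts gates, state bits, input bits and output bits.

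**Definition 2 (Implementation).** An implementation of a deterministic reactive circuit $C$ consists of a randomized encoder for $s$ and a reactive circuit with random-bit gates. The encoder runs once and does not leak. The outputs must equal those of $C$ with probability one. The gates are partitioned into *regions*, each contained in one round.

The adversary chooses each $u_j$ and sees each $o_j$. Between rounds it asks one-bit queries, adaptively and with unbounded computing power. A query names a set of regions from completed rounds. Each region may be named at most $\lambda$ times.

**Definition 3 (Leakage Model I).** A query returns the parity of any chosen set of wires incident to the named regions.

**Definition 4 (Leakage Model II).** The gates are divided between two processors, which may exchange bits. A leak-free source can be called to give processor $i\in\{1,2\}$ three bits $(a_i,b_i,c_i)$, uniform subject to $c_1\oplus c_2=(a_1\oplus a_2)(b_1\oplus b_2)$. Messages and source calls count as gates. A query returns an arbitrary Boolean function of everything that *one* processor reads or writes in the named regions.

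### B. Problem Statement

An implementation is *$(\lambda,\epsilon)$-resilient* if some simulator, given only the public inputs and outputs round by round, can answer the queries so that the following holds. For every $s$ and every adversary, the real and simulated transcripts are within statistical distance $\epsilon$.

**Problem 1.** Minimize the size of a $(\lambda,\epsilon)$-resilient implementation.

**Problem 2.** Maximize its leakage rate, defined as $\lambda$ divided by the size of the largest region.

### C. Technical Preliminaries

Let $F=\mathbb F_3$, whose elements we call trits. We write $|e|$ for Hamming weight and $*$ for the coordinatewise product.

Circuits over $F$ have addition, multiplication, scaling, constant, copy, random, public-input and public-output gates. Each wire has at most one consumer, so a gate meets at most three wires. The *view* of a gate is the list of values on these wires, and a *probe* reveals one view. A *bundle* is a group of $n$ wires. A *sharing* of $x$ is a vector whose entries sum to $x$.

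There are constants $\Delta$ and $\alpha\le 1/2$ such that, for all large even $n$, the following matrices over $F$ exist with at most $\Delta$ nonzero entries in each row and column.

- **(A.1) LDPC code.** An $(n/2)\times n$ matrix $H$ with $|He|\ge|e|$ whenever $|e|\le\alpha n$. Take the adjacency matrix of a $(16,32)$-regular bipartite graph in which every set $V$ of at most $\alpha n$ left vertices has at least $12|V|$ neighbors [20]. Such a set has at least $8|V|$ unique neighbors.
- **(A.2) Repetition code.** The signed incidence matrix $H_0$ of a graph on $n$ vertices in which every set $V$ with $|V|\le n/2$ has at least $|V|$ outgoing edges [21]. Again $|H_0e|\ge |e|$ whenever $|e|\le\alpha n$.

Every $e\in F^n$ is within distance $2|H_0e|$ of a constant vector. To see this, apply (A.2) to the two smaller level sets of $e$.

**Lemma 1 (Packed multiplication).** Let $k>1$ be a power of $27$ and let $N=54k$. Identify $F^N$ with $\mathbb F_{729}^{9k}$, call the $9k$ coordinates *slots*, and let $\odot$ be the slotwise product. There are an $F$-subspace $\mathcal C\subseteq F^N$ and $F$-linear maps $\sigma:\mathcal C\to F^k$ and $\mu:F^N\to F^k$ such that:

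1. If $y$ is uniform in $\mathcal C$ and $U$ is a set of at most $k$ slots, then $\sigma(y)$ is uniform and independent of $y_U$.
2. $\mu(y\odot y')=\sigma(y)*\sigma(y')$ for all $y,y'\in\mathcal C$.

*Proof.* See Appendix A. ∎

Throughout, $t$ is an integer larger than a suitable constant, and $h=3\Delta t$. Let $k$ be the least power of $27$ with $k\ge t+3h$ and $108\alpha k\ge 2t+2h$. Put $N=54k$ and $n=108k$. Thus $k,N,n=\Theta(t)$.

## III. ENCORE: Encoded Computation with Refreshers

### A. A Multi-stage Scheme for Linear Transformations

An *$H$-refresher* maps a bundle $z$ to $z'=z+H^\top\nu$, with $\nu$ uniform. It generates and copies each $\nu_c$, and adds the appropriate multiples to each $z_i$ in turn. It has $O(n)$ gates and preserves $\langle g,z\rangle$ for every $g\in\ker H$.

An $H_0$-refresher is defined in the same way and preserves the sum of the entries. An *opening* is an $H_0$-refresher followed by a summation of its outputs.

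Since $\dim\ker H\ge N$, there is an $N\times n$ matrix $G$ whose rows lie in $\ker H$ and which equals the identity on some $N$ columns. Given $A\in F^{K\times N}$, we compute $\tilde G=AG$ offline. As in [1], its rows $\tilde g_1,\dots,\tilde g_K$ are codewords.

> **Algorithm 1: ENCORE$(A)$**
>
> **INPUT:** $r\in F^N$. **OUTPUT:** sharings of the $K$ entries of $Ar$.
>
> **INITIALIZE:** Let $z^{(0)}$ equal $r$ on the $N$ systematic positions and zero elsewhere.
>
> **FOR** $l=1,\dots,K$:
> - Obtain $z^{(l)}$ from $z^{(l-1)}$ with an $H$-refresher.
> - Send $\tilde g_l*z^{(l)}$ to an $H_0$-refresher, or to an opening if entry $l$ is to be opened.

The entries of $\tilde g_l*z^{(l)}$ sum to $\langle\tilde g_l,z^{(l)}\rangle=\langle\tilde g_l,z^{(0)}\rangle=(Ar)_l$. Each output costs $O(t)$ gates, however dense $A$ is.

### B. Why the Embedded Refreshers Work

Without refreshers, an adversary could probe new positions of $z$ at each stage and soon know all of $r$. A linear form learned by the adversary travels backward through the circuit as an error travels forward in [1]. It passes a refresher only if its syndrome lies on checks that were probed, and expansion then forces it to be sparse.

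**Lemma 2 (Refresher).** Fix at most $t$ probes in a refresher of either type, and a set $O$ of output positions with $|O|+t\le\alpha n$. There is a set $I$ with $|I|\le h$ such that the joint law of the probed views and $z'_O$ depends on $z$ only through $z_I$.

*Proof.* We write $H$ for either matrix. Let $B$ be the set of positions at which an addition is probed. Let $R$ consist of the rows whose random value is probed and the rows adjacent to $B$. Then $|R|\le\Delta t$. With $D=B\cup O$, everything observed is a function of $(\nu_R,z'_D)$.

Given $\nu_R$, the vector $z'_D$ is uniform on a coset of $\{(H^\top\nu)_D:\nu_R=0\}$. The orthogonal complement of this space is
$$E=\{e:\operatorname{supp}e\subseteq D,\ \operatorname{supp}He\subseteq R\}.$$
Hence the law depends on $z$ only through the values $\langle e,z\rangle$, $e\in E$. Since $|D|\le\alpha n$, every $e\in E$ satisfies $|e|\le|He|\le\Delta t$.

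Let $I$ be the union of the supports of these vectors. A uniform element of $E$ is nonzero at each position of $I$ with probability $2/3$. So $|I|\le\frac32\Delta t$. ∎

**Lemma 3 (Opening).** Fix at most $t$ probes in an opening. There is a set $I$ with $|I|\le h$ such that the law of the probed views depends on $z$ only through $z_I$ and $\sum_i z_i$.

*Proof.* Repeat the preceding argument with $D=[n]$. Now $E$ contains the all-one vector $\mathbf 1$, and each $e\in E$ is within distance $2\Delta t$ of a constant vector.

Let $E_0=\{e\in E:|e|\le2\Delta t\}$. A sum of two elements of $E_0$ has weight at most $4\Delta t<n-2\Delta t$, so its nearby constant vector is zero. Thus $E_0$ is a subspace and $E=E_0\oplus\langle\mathbf1\rangle$. The union $I$ of the supports in $E_0$ has size at most $\frac32\cdot2\Delta t=h$. ∎

## IV. Main Results on Computing with Leaky Components

**Theorem 1 (Arbitrary leakage from two processors).** For every reactive circuit of size $S$ and every $\lambda\ge1$, there is an implementation in Leakage Model II with $O(\lambda(S+\lambda))$ gates and regions of $O(\lambda)$ gates. It is $(\lambda,\epsilon)$-resilient with $\epsilon=O((S+\lambda)2^{-\lambda})$.

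**Theorem 2 (Parity leakage).** The same statement holds in Leakage Model I, for an ordinary Boolean circuit with random-bit gates.

All implied constants are absolute. The encoder outputs $O(\lambda)$ bits per state bit. The simulator only runs the implementation on a dummy state, so it is efficient whenever the queries are.

### A. A Scheme for General Circuits under Probing

We first write $C$ as a circuit $C'$ over $F$, using $\mathrm{NAND}(x,y)=1-xy$. We add one state trit $\phi$, equal to $0$ in actual use. Each output $x$ is replaced by $x+\phi\omega$, where $\omega$ comes from a new random gate in the same round. This standard trapdoor will let the simulator choose the outputs. The size of $C'$ is $O(S)$.

Next we compile $C'$ into a circuit $C_0$ over $F$. Call the opened values, public inputs and constants *public trits*. This is only a name for values that may safely be revealed; opened values travel on ordinary wires.

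Each refresher and each opening is a region. A *local region* has at most three input bundles and at most two output bundles, and may read two public trits. It computes position $i$ of its outputs from position $i$ of its inputs and these trits. In Algorithm 1, copying $z^{(l)}$ and forming $\tilde g_l*z^{(l)}$ is a local region.

Fix a linear projection $\Lambda$ of $F^N$ onto $\mathcal C$.

> **Algorithm 2: A batch of $k$ triples**
>
> 1. Sample uniform $r,r'\in F^N$.
> 2. Apply ENCORE to $r$, with the matrices $\Lambda-\mathrm{Id}$ and $\sigma\Lambda$ stacked. Open the first $N$ outputs, which form $v=\Lambda r-r$. Keep the other $k$ as sharings of $a=\sigma(\Lambda r)$. Treat $r'$ in the same way to obtain $v'$ and sharings of $b$.
> 3. Compute $y=r+v$, $y'=r'+v'$ and $y\odot y'$, slot by slot.
> 4. Apply ENCORE$(\mu)$ to $y\odot y'$ to obtain sharings of $c=a*b$.

Steps 1 and 3, together with the three initializations of Algorithm 1, form one region, the *core*. The entries of $v$ and $v'$ reach the core through a chain of $2N$ *relay regions*. Each relay passes on the entries collected so far and one more. A batch thus has $O(t)$ regions of $O(t)$ gates. A new batch is run whenever the triples are used up.

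Each wire of $C'$ is carried by a sharing, as follows.

- A state trit is encoded as a uniform sharing. A random gate becomes a region of $n$ random gates.
- A constant or public input $x$ becomes $(x,0,\dots,0)$. Addition, scaling and copying are done share by share. All of these are local regions.
- To multiply $x$ and $x'$, take a fresh triple $(a,b,c)$. Two local regions form sharings of $d=x-a$ and $d'=x'-b$, which are opened, and pass on the sharings of $a$ and $b$. A third forms a sharing of $c+db+d'a+dd'=xx'$.
- An output is opened and sent to a public-output gate.

We insert $H_0$-refreshers so that two rules hold. Every state bundle, and every bundle sent on by a local region, random region or core, enters a refresher or an opening. Every bundle entering a local region comes from a refresher.

The circuit $C_0$ is correct for all values of its randomness. It has $M=O(S+t)$ regions of $O(t)$ gates. Each region shares wires with $O(1)$ other regions and contains at most one public-input or public-output gate.

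### B. Analysis under Probing

**Proposition 1.** Fix the state of $C'$, its public inputs $u$, and the values $\omega$ of its random gates, and let $o$ be the resulting outputs. For any set of at most $t$ probes in each region of $C_0$, the law of the probed views depends only on $(u,o)$.

*Proof.*

*1) Observed positions.* Working backward, we give each bundle a set of observed positions. An unused bundle gets the empty set. The input of a refresher gets the set $I$ of Lemma 2, with $O$ the observed set of its output. The input of an opening gets the set $I$ of Lemma 3. Each input of a local region gets the positions probed in that region, together with the observed positions of its outputs.

By the two rules, the sets have size at most $h$ in front of refreshers and openings. They have size at most $t+2h$ in front of local regions. Since $2t+2h\le\alpha n$, Lemma 2 always applies.

*2) Fixing the sources.* Condition on the *sources*: the state sharings, the sharings from random regions, and $r,r'$ in every batch. This fixes all public trits, and all wires in cores and relays.

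Take the refreshers, openings and local regions in order of execution. Given all earlier wires, the law of a region's probed views and observed outputs depends only on its observed inputs and on public trits. This is Lemma 2 for refreshers and Lemma 3 for openings, and it is immediate for local regions. By induction, the conditional law of all probed views is a fixed function of:

- the public trits;
- at most $t+h<n$ entries of each state sharing and each random sharing;
- the values in a set $U$ of at most $t+3h\le k$ slots of each core.

*3) Averaging over the sources.* The entries in the second item are uniform and independent of the shared values.

In each batch, $y=\Lambda r$ is uniform in $\mathcal C$ and independent of $v$, and likewise for $y'$ and $v'$. The values in the slots $U$ are functions of $(y_U,y'_U,v,v')$. By Lemma 1, $(a,b)$ is uniform and independent of this tuple.

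The values on the wires of $C'$ are fixed. Hence the opened differences $x-a$ and $x'-b$ are uniform and independent of everything else listed. The remaining public trits are constants, $u$ and $o$. ∎

### C. From Trits to Bits

We use a constant-size masking transformation $\Gamma$, in the manner of [2]. It replaces each wire by three additive shares and each gate by a *gadget*. For each output wire, the gadget computes *terms* that sum to the wire's value:

| Gate | Terms, for $i,j\in\{1,2,3\}$ |
|---|---|
| addition | $x_i+x'_i$ |
| multiplication | $x_ix'_j$ |
| scaling by $c$, or copying ($c=1$) | $cx_i$ |
| constant or public input | the value itself |
| random | three random trits |

Each term $T$ is split as $T_1+T_2+T_3$, with $T_1,T_2$ uniform. Output share $l$ is $\sum_TT_l$. Initial wires receive uniform sharings, and a public-output gadget adds its three shares.

**Lemma 4.** Condition on an execution $w$ of a circuit $D$ over $F$, that is, on the values of all its wires.

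1. The execution of $\Gamma(D)$ is determined by $w$ and a family of independent uniform trits, called *variables*. Each variable is attached to a gate or wire of $D$, with $O(1)$ attached to each. The wires of the gadget of $g$ are fixed functions of the view $w_g$ and the variables attached to $g$ and its wires. We say that the gadget *involves* these variables.
2. The joint law of the views of any two gates outside public-input and public-output gadgets does not depend on $w$.

*Proof.* See Appendix B. ∎

Let $C_1=\Gamma(C_0)$ and $C_2=\Gamma(C_1)$. We obtain a Boolean circuit $\hat C$ from $C_2$ by encoding trits as $00,01,10$ and replacing each gate by a NAND circuit of constant size. A random trit is made by a *sampler*. It draws $K_0$ pairs of bits and returns the first pair other than $11$. If there is none, it *fails* and returns $00$. The constant $K_0$ is chosen below.

A *block* is everything that replaces one gate of $C_0$. Blocks inherit their regions from $C_0$, and distances between blocks are measured along the wires of $C_0$.

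Given an execution $w$ of $C_0$, Lemma 4 applied twice describes the execution of $C_2$ by independent uniform variables $\zeta$. Those from the second application are called *inner*. A block involves $O(1)$ variables, and a variable is involved in one block or in two adjacent blocks.

**Conditioning on the samplers.** Let $\mathcal J$ record, for each sampler, which pair was accepted, if any, and the values of all other pairs. Given $\mathcal J$, the samplers that do not fail return independent uniform trits. Each wire of $\hat C$ is then a function of the view of one gate of $C_2$.

Call a block *special* if it replaces a public-input or public-output gate, or contains a failed sampler. Call $\mathcal J$ *good* if each region has at most $t/2$ blocks within distance two of a special block.

A ball of radius two has at most ten blocks. Within distance two of a region there are $O(1)$ input and output blocks and $O(t)$ samplers, and these counts do not depend on $K_0$. The probability that more than $t/40$ of these samplers fail is at most $2^{O(t)}4^{-K_0t/40}$. For a large constant $K_0$, therefore,
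$$\Pr(\mathcal J\text{ is not good})\le M2^{-t}.\tag{1}$$

**The simulator.** It samples $\mathcal J$, and gives up if $\mathcal J$ is not good. Otherwise it runs $\hat C$ with the all-zero state and $\phi=1$, choosing each $\omega$ so that the output equals the true one.

Each $\omega$ is a sum of sampled trits, at least one of which comes from a sampler that does not fail. The simulator sets that trit accordingly and draws the others uniformly. It can do this round by round.

From now on, fix a good $\mathcal J$. Let $X$ be the vector of all wire values of $\hat C$, and put
$$W=\prod_{\text{failed samplers}}3\cdot\mathbb 1\{\text{the corresponding random gate of }C_2\text{ outputs }0\}.$$
For fixed public inputs, in both the real and the simulated execution,
$$\mathbb E f(X)=\mathbb E_w\,\mathbb E_\zeta[\,Wf(X)\,].\tag{2}$$
Here $\zeta$ is uniform, and $w$ is an execution of $C_0$ with ideal random gates. In the real case $w$ has the true state. In the simulated case it has the dummy state and is conditioned on the chosen $\omega$. Formula (2) holds there too, because $\omega$ stays uniform when the failed trits are fixed to zero. Where $W=0$, the wires of a failed sampler may be taken to be any fixed function of its trit.

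### D. Analysis of a Single Parity

Fix a character $\chi(X)=(-1)^{\Phi}$, where $\Phi$ is a parity of wires. Assign each wire to a gate of $C_2$ whose view determines it. Then
$$\Phi=\bigoplus_{\gamma}p_\gamma,$$
where $p_\gamma$ is a Boolean function of the view of the gate $\gamma$ of $C_2$.

Call a block *ordinary* if it is neither special nor adjacent to a special block. Let $\xi$ be an inner variable involved only in ordinary blocks. It is involved in the gadgets of at most two gates of $C_1$. Let $\Phi_\xi$ be the sum of the $p_\gamma$ over these gadgets. The other summands of $\Phi$ do not depend on $\xi$.

Let $\pi_\xi$ be the probability, over the other variables, that $\Phi_\xi$ is a nonconstant function of $\xi$. This event is determined by the views of at most two gates of $C_1$ and by inner variables. Lemma 4(2), applied to $C_0$, shows that **$\pi_\xi$ does not depend on $w$**. This is the purpose of the first application of $\Gamma$.

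Call $\xi$ *live* if $\pi_\xi>0$ and *idle* if $\pi_\xi=0$. Only $O(1)$ variables affect the event, so every live variable has $\pi_\xi\ge c_0$ for an absolute constant $c_0>0$.

A region is *heavy for $\chi$* if more than $t/2$ of its blocks involve a live variable. This property depends only on the restriction of $\chi$ to the wires of blocks within distance one of the region.

**Lemma 5 (No heavy region).** If no region is heavy for $\chi$, then $\mathbb E\chi(X)$ is the same in the real and simulated executions.

*Proof.* Mark the blocks that involve a live variable, and those within distance two of a special block. Each region has at most $t$ marked blocks. Every inner variable involved in an unmarked block is idle.

The function $\Phi$ does not depend on the idle variables. The number of assignments to them is a power of three, hence odd. So $\Phi$ equals its own sum, modulo two, over all these assignments. We take this sum term by term.

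Suppose $\gamma$ lies in an unmarked block. The sum of $p_\gamma$ is then, modulo two, the number of assignments for which $p_\gamma=1$. By Lemma 4(2), applied to $C_1$, this number does not depend on the execution of $C_1$. So these terms contribute a constant.

If $\gamma$ lies in the marked block of a gate $g$, the sum is a fixed function of $w_g$ and the variables involved in that block. The weight $W$ also depends only on marked blocks.

Consequently $\mathbb E_\zeta[W\chi(X)]$ is a fixed function of the views in $w$ of at most $t$ gates per region. The two executions have the same public inputs and outputs. Proposition 1 and (2) finish the proof. ∎

For a set $\mathcal T$ of regions, let $\mathcal V_{\mathcal T}$ be the set of variables involved in ordinary blocks within distance one of $\mathcal T$. These variables do not affect $W$. They affect only blocks within distance two of $\mathcal T$.

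**Lemma 6 (Heavy regions).** There is an absolute constant $c_1>0$ with the following property. Suppose every region of $\mathcal T$ is heavy for $\chi$. Then, for every $w$ and every fixing of the variables outside $\mathcal V_{\mathcal T}$,
$$\bigl|\mathbb E_{\mathcal V_{\mathcal T}}\chi(X)\bigr|\le2^{-c_1t|\mathcal T|}.$$

*Proof.* More than $t|\mathcal T|/2$ blocks in $\mathcal T$ involve a live variable. Blocks have bounded degree. We can therefore choose greedily $m=\Omega(t|\mathcal T|)$ such variables $\xi_1,\dots,\xi_m$, so that blocks involving different ones are at distance at least two.

Put $\theta_j=|\mathbb E_{\xi_j}(-1)^{\Phi_{\xi_j}}|$. Averaging first over $\xi_1,\dots,\xi_m$ gives
$$|\mathbb E_{\mathcal V_{\mathcal T}}\chi(X)|\le\mathbb E\prod_j\theta_j.$$
The $\theta_j$ depend on disjoint subsets of $\mathcal V_{\mathcal T}$, so they are independent. We have $\theta_j=1/3$ when $\Phi_{\xi_j}$ is nonconstant in $\xi_j$, and $\theta_j=1$ otherwise. Hence the right side is at most $(1-2c_0/3)^m$. ∎

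### E. Analysis of Adaptive Leakage

In the *split game*, $Y$ is a uniform bit vector indexed by the wires of $\hat C$ and independent of $X$. A query is an arbitrary Boolean function of either $Y$ or $X\oplus Y$, restricted to wires incident to the named regions. Each region may be named $\lambda$ times. The simulator generates $X$ as above and samples $Y$ itself.

**Proposition 2.** There is an absolute constant $c_2$ such that, for $t=c_2\lambda$, the real and simulated transcripts of the split game are within distance $O(M2^{-\lambda})$.

*Proof.* Fix a good $\mathcal J$, and assume without loss of generality that the adversary is deterministic. Let $\tau$ range over the transcripts consistent with its strategy and with the true outputs. Expectations attached to $\tau$ refer to the execution on the public inputs recorded in $\tau$.

Let $A_\tau(Y)$ and $B_\tau(X\oplus Y)$ be the indicators that the queries to the two sides receive their recorded answers. The probability of $\tau$ is $\mathbb E f_\tau(X)$, where
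$$f_\tau(X)=\mathbb E_Y[A_\tau(Y)B_\tau(X\oplus Y)]=\sum_\chi\hat A_\tau(\chi)\hat B_\tau(\chi)\chi(X).$$

*1) Inclusion–exclusion.* Let $f_\tau^{\mathcal T}$ be the part of this sum over the characters for which all regions of $\mathcal T$ are heavy. Then $f^\emptyset_\tau=f_\tau$, and
$$\sum_{\mathcal T}(-1)^{|\mathcal T|}f^{\mathcal T}_\tau$$
is the part over the characters with no heavy region. By Lemma 5, its expectation is the same in both executions. It remains to bound the terms with $\mathcal T\ne\emptyset$. The following argument applies to either execution.

*2) One transcript.* Write $X=(X_{\rm in},X_{\rm out})$, where $X_{\rm in}$ consists of the wires incident to blocks within distance two of $\mathcal T$. Split $Y$ in the same way.

Call a query *near* if it names a region containing a block within distance three of $\mathcal T$, and *far* otherwise. Far queries see only the "out" wires. Regions have bounded degree, so every transcript has at most $c_3\lambda|\mathcal T|$ near queries, for an absolute constant $c_3$.

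Let $Z_\tau$ be the indicator that all far queries receive their recorded answers. For fixed $(X_{\rm out},Y_{\rm out})$, let $a$ and $b$ be the indicators for the near queries to the two sides, as functions of the "in" wires. Heaviness of $\mathcal T$ depends only on the "in" part of a character. Therefore
$$f^{\mathcal T}_\tau(X)=\mathbb E_{Y_{\rm out}}\Bigl[Z_\tau\sum_{\chi}\hat a(\chi)\hat b(\chi)\chi(X_{\rm in})\Bigr],$$
where $\chi$ runs over the characters of $X_{\rm in}$ for which all of $\mathcal T$ is heavy. By Cauchy–Schwarz and Parseval, $\sum_\chi|\hat a(\chi)\hat b(\chi)|\le1$.

Apply (2), and fix $w$, $Y_{\rm out}$ and the variables outside $\mathcal V_{\mathcal T}$. This fixes $W$, $X_{\rm out}$, $Z_\tau$, $a$ and $b$. Averaging over $\mathcal V_{\mathcal T}$ with Lemma 6 yields
$$|\mathbb E f^{\mathcal T}_\tau(X)|\le2^{-c_1t|\mathcal T|}\Pr(Z_\tau=1).\tag{3}$$

*3) All transcripts.* Run the adversary with far queries answered truthfully and near queries answered by fresh fair coins. This experiment produces $\tau$ with probability at least $2^{-c_3\lambda|\mathcal T|}\Pr(Z_\tau=1)$. Thus
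$$\sum_\tau\Pr(Z_\tau=1)\le2^{c_3\lambda|\mathcal T|}.$$
Choose $c_2$ large enough that $c_1c_2\ge c_3+1$ and $t\ge\lambda$. Then (3) gives
$$\sum_\tau|\mathbb Ef^{\mathcal T}_\tau(X)|\le2^{-\lambda|\mathcal T|}.$$

Summing over nonempty $\mathcal T$ and both executions, the statistical distance given $\mathcal J$ is at most $(1+2^{-\lambda})^M-1$. This is at most $2M2^{-\lambda}$ when $M\le2^\lambda$, and otherwise the claim is trivial. Adding (1) completes the proof. ∎

*Proof of Theorem 2.* A parity of wires is the XOR of that parity of $Y$ and that parity of $X\oplus Y$. Apply Proposition 2 with $2\lambda$ in place of $\lambda$. The circuit $\hat C$ has $M=O(S+\lambda)$ regions of $O(\lambda)$ gates. ∎

*Proof of Theorem 1.* Let the processors evaluate $\hat C$ on XOR shares, as in Appendix C. This costs a constant factor and turns every query of Model II into a query of the split game. Proposition 2 applies. ∎

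**Remark 1.** The term $\lambda^2$ is the cost of one batch, and is paid once. For a clocked circuit with fixed hardware, one can run fresh batches in every cycle. The size per cycle is then $O(\lambda(S+\lambda))$, and the error bound grows linearly with the number of cycles.

## V. A Converse Result

**Theorem 3 (Converse).** For every $L$, there is a reactive circuit of size $O(L)$ with the following property. In either model, every $(\lambda,\epsilon)$-resilient implementation with $\epsilon<1/2$ has more than $\lambda L/6$ gates, whatever its encoder and regions.

*Proof.* The state consists of bits $s_{j,0},s_{j,1}$ for $j\le L$. Round $j$ reads a bit $u_j$ and outputs $s_{j,u_j}$.

Suppose round $j$ of an implementation has at most $\lambda/6$ gates. Its output is a function of $u_j$ and at most $\lambda$ other bits: the wires it reads from the encoder or earlier rounds, its random bits, and its source bits. The joint law of these bits does not depend on $u_j$.

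The adversary sets all inputs to zero and queries these bits. It then re-evaluates round $j$ with $u_j=1$. By correctness, it obtains $s_{j,1}$ with certainty.

Two states differing only in $s_{j,1}$ thus give disjoint sets of real transcripts, but the same simulated distribution. Hence $\epsilon\ge1/2$, a contradiction. So every round has more than $\lambda/6$ gates. ∎

For $S\ge\lambda$ and $\lambda$ at least a sufficiently large multiple of $\log S$, Theorems 1–3 show that the worst-case size in Problem 1 is $\Theta(\lambda S)$. The same implementations have constant rate, which is optimal up to a constant factor for Problem 2. The converse uses reactivity, and does not exclude smaller overhead for wide one-round circuits.

## VI. Conclusions and Future Work

Tolerating $\lambda$ bits of adaptive leakage from every region of $O(\lambda)$ gates costs $\Theta(\lambda)$ gates per original gate, both for parities and for arbitrary functions of two separate views. Transposing ENCODED gives a dense linear transformation at $O(\lambda)$ gates per output, with leakage suppressed after every stage. This makes algebraic triple generation affordable without a fast encoder. Ternary masking and the local Fourier estimate then carry the guarantee from probes to general leakage.

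Three questions remain. We do not know how to remove the triple source from Theorem 1 while keeping linear overhead. Our constants are far too large for practical use. Finally, our gates leak but do not fail, and it would be interesting to embed decoders and refreshers in the same circuit and determine the cost of resisting both.

## Appendix A: Proof of Lemma 1

Garcia and Stichtenoth [22] construct, for every prime power $\ell$ and every $i\ge1$, a function field over $\mathbb F_{\ell^2}$ of genus at most $\ell^i$ with at least $(\ell-1)\ell^i$ rational places. Take $\ell=27$ and $k=\ell^i$. Choose distinct rational places $P_\infty$, $P_1,\dots,P_k$ and $Q_1,\dots,Q_{9k}$.

Let $\mathcal C$ consist of the vectors $(f(Q_j))_j$, where $f\in\mathcal L(4kP_\infty)$ and all $f(P_m)$ lie in $F$. Such a vector determines $f$, because $9k>4k$. Define $\sigma$ to return $(f(P_m))_m$.

By the Riemann–Roch theorem, evaluation of $\mathcal L(4kP_\infty)$ at any $2k$ of the places $P_m,Q_j$ is surjective, since $4k-2k$ is at least twice the genus. So $y\mapsto(\sigma(y),y_U)$ maps $\mathcal C$ linearly onto $F^k\times\mathbb F_{729}^U$. This proves the first claim.

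A product $ff'$ lies in $\mathcal L(8kP_\infty)$. Every function in that space is determined linearly by its values at the $9k$ places $Q_j$. Its values at the $P_m$ are therefore given by a linear map of those values, which we extend to all of $\mathbb F_{729}^{9k}$. Composing coordinatewise with an $F$-linear projection $\mathbb F_{729}\to F$ that fixes $F$ gives $\mu$. ∎

## Appendix B: Proof of Lemma 4

Conditioning on $w$ fixes only the sums of the initial sharings and the sum of the three terms of each random gate.

*1)* Attach to each wire its first two shares. For each output wire of a gate, single out one term, and attach to the gate the summands $T_1,T_2$ of every other term. For a random gate, also attach its first two terms.

Given the other values, the first two summands of the singled-out term are in bijection with the first two output shares. In order of execution, the attached variables are therefore independent and uniform. Together with $w_g$, they determine all input and output shares, terms and summands of the gadget of $g$.

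*2)* Each gate in a gadget is of one of two kinds. It may help compute and split one term, which uses at most one share of each input wire. Or it may help add up one output share. Strengthen a probe to reveal all data of that term, or all summands of that share.

Call a share *needed* if it is probed or is used by a probed term. Two probes make at most two shares of any wire needed. We generate the probed data in order of execution, without using $w$.

- Needed shares of initial wires are uniform.
- A probed term is computed from needed shares, or is a constant, or is one of at most two terms of a random gate and hence uniform. We split it with fresh randomness.
- An unprobed term contributes at most two summands to needed shares. These are uniform whatever the value of the term.

Adding the summands gives the needed output shares, and the induction continues. ∎

## Appendix C: Evaluation by Two Processors

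We follow [16] and [23]. Processor 1 holds a share $Y_e$ of each wire $e$ of $\hat C$, and processor 2 holds $X_e\oplus Y_e$. The encoder supplies uniform shares of the initial wires.

For a random gate, each processor draws its own share. For a constant or public input, processor 1 draws $Y_e$ and sends the other share to processor 2. For an output, they exchange their shares.

For a NAND gate with input shares $x_i,x'_i$, they call the source. Processor $i$ sends $x_i\oplus a_i$ and $x'_i\oplus b_i$. Let $d$ be the XOR of the two first messages and $d'$ the XOR of the two second messages. Processor $i$ sets
$$z_i=c_i\oplus db_i\oplus d'a_i,$$
and processor 1 also adds $dd'\oplus1$. The results are shares of the NAND.

The bits $a_1,a_2,b_1,b_2,c_1$ are independent and uniform. Hence the four messages and the output share of processor 1 are uniform, and independent of $X$ and of all earlier data. Given the messages, processor $i$ can recover $(a_i,b_i,c_i)$ from its own input and output shares.

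Thus $X$, $Y$ and the list of these messages are independent, and the last two are uniform. Give the messages to the adversary for free; the simulator samples them uniformly. In each region, the view of processor 1 is then a function of the public inputs and outputs and of $Y$ on the incident wires. The same holds for processor 2 with $X\oplus Y$. Every query of Model II is therefore a query of the split game naming the same regions. ∎
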